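\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\qed}{\hfill\rule{.25cm}{.25cm}\medskip}

\begin{document}

\title{\bf On the Doob-Meyer Decomposition of Quadratic $g$-Submartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the Doob-Meyer decomposition of Ma
and Yao \cite{MY} for $g$-submartingales whose generator grows
quadratically in $z$. The known proof is a reduction to Peng's nonlinear
decomposition theorem for Lipschitz generators. The present one works with
ordinary submartingales only. It needs no penalization, no reflected or
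approximating BSDEs, no comparison theorem and no change of measure.

\medskip
\noindent{\bf Keywords:} Quadratic BSDEs, $g$-evaluations,
$g$-submartingales, Doob-Meyer decomposition, sup-convolution.
\end{abstract}

\section{Introduction}

In this paper we revisit the principal result of Ma and Yao
\cite[Theorem 5.2]{MY}: if $g$ is a quadratic generator, then every
bounded, right-continuous $g$-submartingale $Y$ satisfies
\[
 dY_t=-g(t,Y_t,Z_t)\,dt+dA_t+Z_t\,dB_t
\]
for some square integrable process $Z$ and some increasing process $A$.

For Lipschitz generators this is due to Peng \cite{Peng}. He approximates
$Y$ by solutions of penalized BSDEs, and the hard part is the strong
convergence of their martingale integrands, which is supplied by his
monotonic limit theorem. Bouchard, Possama\"i and Tan \cite{BPT} derive
the Lipschitz case instead from the well-posedness of reflected BSDEs with
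c\`adl\`ag obstacles. In the quadratic case, Ma and Yao make an
exponential change of variable, approximate the new generator from above
by Lipschitz ones, and apply the comparison theorem and Peng's theorem to
each approximation. Reductions to the Lipschitz case are also used in
\cite{KPZ} and \cite[Lemma 2.7]{Zheng}, while Morlais \cite{Morlais}
applies penalization directly to convex quadratic generators that do not
depend on $y$.

Our purpose is to prove the theorem, under the assumptions of \cite{MY},
without any of this machinery. The growth bound on $g$ makes an
exponential of $Y$ an ordinary submartingale. This already determines $Z$,
and hence $A$ as a process of finite variation. To find the sign of $dA$,
we subtract $\int Z\,dB$ from $Y$ and repeat the same argument, now
bounding $g$ by a paraboloid centered at $Z$. The submartingale that
results has finite variation, so in a Brownian filtration it is
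increasing. Only two lemmas are needed. One is a direct consequence of
It\^o's formula. The other is a special case of the classical Doob-Meyer
theorem, and we include its short proof.

Several of the ingredients are borrowed. The exponential change of
variable is the basic tool of Kobylanski \cite{Ko}. The work closest to
ours in method is that of Barrieu and El Karoui \cite[\S\S2--3]{BEK}, who
combine it with the classical Doob-Meyer theorem to characterize quadratic
semimartingales. Their argument covers the generator $\frac12|z|^2$ and is
essentially our Step 1. The plan of first proving a crude submartingale
property and then extracting finer information from it is used for
path-dependent PDEs in \cite{RTZ}. Inf- and sup-convolutions of generators
go back to Lepeltier and San Mart\'{\i}n \cite{LSM}, and \cite{MY} also
passes to the limit in upper approximations of the generator while the
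martingale part stays fixed. The proof of Lemma \ref{linear} follows the
weak compactness method of Rao \cite{Rao}. What we have not seen elsewhere
is the centering at $(Y,Z)$ in Steps 2 and 3, which takes the place of
Peng's theorem.

Section 2 contains the assumptions and the two lemmas. The decomposition
is stated and proved in Section 3.

\section{Preliminaries}

We fix $T>0$ and a complete probability space carrying a $d$-dimensional
Brownian motion $B$, with augmented natural filtration $\{\cF_t\}$. Let
$\cH^2$ be the Hilbert space of predictable $\R^d$-valued processes $Z$
with $E\int_0^T|Z_r|^2dr<\infty$, and write
$Z\cdot B=\int_0^\cdot Z_r\,dB_r$. The words ``increasing'' and
``decreasing'' are meant in the weak sense. From stochastic calculus (see
\cite{Protter}) we use It\^o's formula, the representation of each
centered variable in $L^2(\cF_T)$ as $(Z\cdot B)_T$ with $Z\in\cH^2$, and
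the fact that a continuous martingale of finite variation is constant.

\bigskip
\noindent{\bf Quadratic $g$-Evaluations}
\medskip

The generator has the form
$g(t,\omega,y,z)=g_1(t,\omega,y,z)\,y+g_2(t,\omega,y,z)$, where
$(y,z)\in\R\times\R^d$. The assumptions of \cite{MY} are listed below.
Each inequality is required for all $(y,z)$, outside a $dt\times dP$-null
set.
\begin{itemize}
\item[\bf(H1)] $g_1$ and $g_2$ are progressively measurable in
$(t,\omega)$ and continuous in $(y,z)$.
\item[\bf(H2)] $|g_1|\le k$ and $|g_2|\le k+\ell(|y|)|z|^2$, for a
constant $k>0$ and an increasing function $\ell:\R^+\to\R^+$.
\item[\bf(H3)] $|\partial g/\partial z|\le\ell(|y|)(1+|z|)$.
\item[\bf(H4)] For each $\varepsilon>0$ there is a positive
$h_\varepsilon\in L^1[0,T]$ with
$\partial g/\partial y\le h_\varepsilon(t)+\varepsilon|z|^2$.
\end{itemize}
By \cite[Theorems 2.3 and 2.6, Corollary 2.2]{Ko}, for $t\in[0,T]$ and
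$\xi\in L^\infty(\cF_t)$ the BSDE
\begin{equation}\label{bsde}
 dy_r=-g(r,y_r,z_r)\,dr+z_r\,dB_r,\quad r\in[0,t],\qquad y_t=\xi,
\end{equation}
has exactly one solution with $y$ bounded, continuous and adapted and
$z\in\cH^2$, and
\begin{equation}\label{apriori}
 |y_r|\le(\|\xi\|_\infty+kT)e^{kT},\qquad r\in[0,t].
\end{equation}
The {\it quadratic $g$-evaluation} is defined by $\cE^g_{s,t}[\xi]=y_s$.
We use nothing else from the theory of BSDEs.

\bigskip
\noindent{\bf Ordinary Submartingales}
\medskip

The first lemma produces submartingales, and the second decomposes them.

\begin{lem}\label{touch}
Let $c>0$ and let $L$ be a bounded adapted process. Suppose that for each
$t\in[0,T]$ there is a bounded It\^o process $S$ on $[0,t]$, with
$dS_r=b_r\,dr+\sigma_r\,dB_r$, such that
\[
 S\ge L\ \text{ on }[0,t],\qquad S_t=L_t,\qquad b\ge-c|\sigma|^2.
\]
Then $e^{2cL}$ is a submartingale.
\end{lem}

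{\it Proof.} The drift of $e^{2cS}$ is
$2c\,e^{2cS}(b+c|\sigma|^2)\ge0$. Thus $e^{2cS}$ is a bounded local
submartingale, hence a submartingale. For $s\le t$ we get
\[
 e^{2cL_s}\le e^{2cS_s}\le E[e^{2cS_t}|\cF_s]=E[e^{2cL_t}|\cF_s],
\]
as claimed. \qed

\begin{lem}\label{linear}
If $U\ge0$ is a bounded, right-continuous submartingale on $[0,T]$, then
$U-\zeta\cdot B$ is increasing for some $\zeta\in\cH^2$.
\end{lem}

{\it Proof.} Given $j\ge1$, put $t_i=i2^{-j}T$ and
$D_i=U_{t_{i+1}}-E[U_{t_{i+1}}|\cF_{t_i}]$ for $0\le i<2^j$. From
$E[U_{t_{i+1}}|\cF_{t_i}]\ge U_{t_i}\ge0$ we obtain
\[
 D_i\le U_{t_{i+1}}-U_{t_i},\qquad
 E[D_i^2]\le E[U_{t_{i+1}}^2]-E[U_{t_i}^2].
\]
By martingale representation there is $\zeta^j\in\cH^2$ with
$D_i=\int_{t_i}^{t_{i+1}}\zeta^j_r\,dB_r$ for all $i$. Summing over $i$
gives $\|\zeta^j\|^2_{\cH^2}\le E[U_T^2]$ and, for any grid points $s<t$,
\begin{equation}\label{grid}
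 \int_s^t\zeta^j_r\,dB_r\le U_t-U_s .
\end{equation}
Let $\zeta$ be the weak limit of a subsequence of $\{\zeta^j\}$. For
fixed $s$ and $t$, the integrands satisfying (\ref{grid}) form a closed
convex, hence weakly closed, subset of $\cH^2$. As the grids are nested,
$\zeta$ satisfies (\ref{grid}) for all $s<t$ in their union.
Right-continuity extends this to all $s<t$, outside a single null set.
\qed

\section{Main Result}

\begin{defn}
A bounded adapted process $Y$ is a $g$-submartingale if
$Y_s\le\cE^g_{s,t}[Y_t]$ a.s.\ whenever $0\le s\le t\le T$. It is a
$g$-supermartingale if the reverse inequalities hold.
\end{defn}

In \cite{MY} the bound on $Y$ is imposed $dt\times dP$-a.e. For
right-continuous $Y$ such a bound holds a.s.\ for all $t<T$, and $Y_T$ is
bounded because it lies in the domain of $\cE^g_{s,T}$. So in either
reading there is a constant $R$ with $\sup_{t\le T}|Y_t|\le R$ a.s.

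\begin{thm}\label{main}
{\rm(Doob-Meyer Decomposition, \cite[Theorem 5.2]{MY})}
Suppose that $g$ satisfies (H1)--(H4) and that $Y$ is a right-continuous
$g$-submartingale (resp.\ $g$-supermartingale). One can find $Z\in\cH^2$
and an adapted, c\`adl\`ag, increasing (resp.\ decreasing) process $A$
with $A_0=0$ for which
\begin{equation}\label{dm}
 Y_t=Y_T+\int_t^Tg(r,Y_r,Z_r)\,dr-A_T+A_t-\int_t^TZ_r\,dB_r,
 \qquad t\in[0,T].
\end{equation}
\end{thm}

{\it Proof.} Let $Y$ be a $g$-submartingale. Put $M=(R+kT)e^{kT}$ and
$K=k(1+M)+\ell(M)$. By (H2),
\begin{equation}\label{growth}
 |g(r,y,z)|\le K(1+|z|^2)\qquad\text{for }|y|\le M,\ z\in\R^d.
\end{equation}
Here and below, relations between integrands hold $dr\times dP$-a.e. For
$t\in[0,T]$, let $(y^t,z^t)$ solve (\ref{bsde}) with $\xi=Y_t$. By
(\ref{apriori}), the $g$-submartingale property and right-continuity, we
have almost surely
\begin{equation}\label{above}
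 -M\le Y_r\le y^t_r\le M\quad\text{for all }r\in[0,t],
 \qquad y^t_t=Y_t .
\end{equation}

\medskip
\noindent{\it Step 1: Construction of $Z$ and $A$.}
The process $S_r=y^t_r+Kr$ has drift $K-g(r,y^t_r,z^t_r)\ge-K|z^t_r|^2$.
Hence, by (\ref{above}) and Lemma \ref{touch},
\[
 U_r=e^{2K(Y_r+Kr)},\qquad r\in[0,T],
\]
is a submartingale. By Lemma \ref{linear}, $U-\zeta\cdot B$ is increasing
for some $\zeta\in\cH^2$. In particular $U$ is a c\`adl\`ag
semimartingale. Since $U\ge e^{-2KM}$, It\^o's formula applies to
$Y_r=\frac1{2K}\ln U_r-Kr$ and shows that
\begin{equation}\label{fv}
 Y-Z\cdot B\ \text{ is c\`adl\`ag and of finite variation, where }\
 Z_r=\frac{\zeta_r}{2KU_{r-}}.
\end{equation}
The same lower bound on $U$ gives $Z\in\cH^2$. Define
\[
 A_t=Y_t-Y_0-(Z\cdot B)_t+\int_0^tg(r,Y_r,Z_r)\,dr .
\]
Then $A$ is adapted and c\`adl\`ag, $A_0=0$, and (\ref{dm}) holds. It
remains to show that $A$ is increasing. It suffices to do so on
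$[0,\tau]$, where $m\ge1$ is a fixed integer and
\[
 \tau=\inf\Big\{t:\ |(Z\cdot B)_t|+\int_0^t|Z_r|^2dr\ge m\Big\}\wedge T,
\]
because on almost every path $\tau=T$ for $m$ large. Put
$q=Z{\bf1}_{[0,\tau]}$, so that $|q\cdot B|$ and $\int_0^T|q_r|^2dr$ are
at most $m$.

\medskip
\noindent{\it Step 2: A bound on $g$ centered at $(Y,q)$.}
For integers $n>2K$ let
\begin{equation}\label{gamma}
 \gamma^n_r=\sup_{|y|\le M,\ z\in\R^d}
 \big\{g(r,y,z)-n|y-Y_r|-n|z-q_r|^2\big\}.
\end{equation}
This process is progressively measurable, since the supremum may be taken
over a countable dense set. The expression in braces equals
$g(r,Y_r,q_r)$ at $(y,z)=(Y_r,q_r)$, and by (\ref{growth}) it is at most
\[
 K(1+2|q_r|^2)-n|y-Y_r|-(n-2K)|z-q_r|^2 .
\]
It follows that $|\gamma^n_r|\le K(1+2|q_r|^2)$. It also follows that, as
$n\to\infty$, the expression tends to $-\infty$ uniformly outside any
neighborhood of $(Y_r,q_r)$. Since $g$ is continuous in $(y,z)$, we get
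$\gamma^n_r\to g(r,Y_r,q_r)$. Consequently each
\[
 X^n_t=Y_t-Y_0-(q\cdot B)_t+\int_0^t\gamma^n_r\,dr,\qquad t\in[0,T],
\]
is a bounded c\`adl\`ag semimartingale and, by dominated convergence on
almost every path, $X^n_t\to A_t$ for all $t\le\tau$. So we only have to
prove that $X^n$ is increasing on $[0,\tau]$.

\medskip
\noindent{\it Step 3: Monotonicity of $X^n$.}
Fix $n$ and consider the bounded c\`adl\`ag process
\[
 L_r=\int_0^re^{nu}\,dX^n_u=e^{nr}X^n_r-n\int_0^re^{nu}X^n_u\,du .
\]
Given $t\in[0,T]$, put $S_r=L_r+e^{nr}(y^t_r-Y_r)$ for $r\le t$. By
(\ref{above}), $S$ is bounded, $S\ge L$ and $S_t=L_t$. The two terms in
$dY$ cancel in $dS$, which leaves
\[
 dS_r=e^{nr}\big[\gamma^n_r+n(y^t_r-Y_r)-g(r,y^t_r,z^t_r)\big]dr
      +\sigma_r\,dB_r,\qquad \sigma_r=e^{nr}(z^t_r-q_r).
\]
Because $y^t_r-Y_r=|y^t_r-Y_r|$, the definition (\ref{gamma}) shows that
the bracket is at least $-n|z^t_r-q_r|^2$. As $e^{nr}\le e^{2nr}$, the
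drift of $S$ is at least $-n|\sigma_r|^2$. By Lemma \ref{touch},
$e^{2nL}$ is a submartingale. By Lemma \ref{linear},
$e^{2nL}-\eta\cdot B$ is increasing for some $\eta\in\cH^2$.

On $[0,\tau]$ we have $q\cdot B=Z\cdot B$. Thus (\ref{fv}) shows that
$X^n$, and with it $L$ and $e^{2nL}$, has finite variation there. The
continuous martingale $(\eta\cdot B)_{\cdot\wedge\tau}$ then has finite
variation, so it vanishes. Therefore $e^{2nL}$ is increasing on
$[0,\tau]$, and so are $L$ and $X^n=\int_0^\cdot e^{-nr}dL_r$. This
settles the submartingale case.

\medskip
If $Y$ is a $g$-supermartingale, then $(-y^t,-z^t)$ solves (\ref{bsde})
with terminal value $-Y_t$ and generator $g^-(r,y,z)=-g(r,-y,-z)$.
Moreover (\ref{growth}) and (\ref{above}) hold for $g^-$, $-Y$ and
$-y^t$. Steps 1--3 give a pair $(Z,A)$ for $-Y$ and $g^-$, and $(-Z,-A)$
is the required pair for $Y$ and $g$. \qed

\begin{rem}{\rm
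Assumptions (H3) and (H4) served only to make $\cE^g$ well defined. The
proof applies to any progressively measurable generator that is continuous
in $(y,z)$ and satisfies (\ref{growth}), and to any right-continuous
adapted $Y$ such that, for each $t$, {\it some} solution of (\ref{bsde})
satisfies (\ref{above}). Uniqueness for the BSDE plays no role.}
\end{rem}

\begin{rem}{\rm
The proof in Step 1 that $U$ is a submartingale uses $Y_s\le y^t_s$ only
at fixed times. It is therefore valid for every $g$-submartingale with
$\sup_t\|Y_t\|_\infty<\infty$, right-continuous or not. Doob's upcrossing
inequality then applies to $U$ under $P$ itself. This gives the existence
of one-sided limits of $Y$ along countable dense sets, which is obtained
in \cite[Corollary 5.6]{MY} by BMO estimates and a change of measure.}
\end{rem}

\end{document}
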